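\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\clN}{\mathcal N}
\newcommand{\clF}{\mathcal F}
\newcommand{\clH}{\mathcal H}
\newcommand{\clB}{\mathcal B}
\newcommand{\LL}{\mathcal L^1}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ball}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\sflow}{\operatorname{sf}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{center} SPECTRAL FLOW AS THE INTEGRAL OF A SINGLE ONE-FORM.
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
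\end{center}
\vskip 1cm

{\bf Abstract.}
Singer's suggestion that spectral flow is the integral of a one-form has so far been
realized only on parts of the manifold of self-adjoint Fredholm operators. Getzler,
Carey--Phillips and Azamov--Carey--Sukochev treated affine spaces of perturbations, and
Carey--Potapov--Sukochev treated the operators with a prescribed gap in the essential
spectrum. The last authors left open whether one form can serve on the whole manifold.
We settle this question for forms $X\mapsto\tau(\rho(F)X)$, where $\tau$ is the trace of
a semifinite von Neumann algebra and $\rho$ takes values in the Banach ideal of bounded
$\tau$-trace class operators. A continuous global form of this kind always exists. In a
properly infinite algebra a continuously differentiable one exists if and only if the
traces of the non-zero projections are bounded away from zero. For ordinary Fredholm
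operators we obtain an explicit real analytic form, together with forms of higher degree
which represent the whole odd Chern character. In a type $\mathrm{II}_\infty$ algebra, by
contrast, no such form is $C^1$. The obstruction comes from Banach space geometry: a $C^1$
form would yield a differentiable bump function on $\ell^1$.

\vskip 1cm

\section*{Introduction}

\subsection*{Overview}
The bounded self-adjoint Fredholm operators form an open subset $\clF$ of a Banach space,
and the spectral flow of \cite{APS} defines a class in the first cohomology of $\clF$. By
the work of Phillips \cite{Ph} the same is true, with real coefficients, for the
self-adjoint $\tau$-Fredholm operators in a semifinite von Neumann algebra $(\clN,\tau)$.
The problem of representing spectral flow by a one-form goes back to Singer \cite{Si}.

The first solutions concerned the affine space of bounded perturbations of a fixed unbounded
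operator. They are due to Getzler \cite{Ge} and to Carey and Phillips \cite{CP1,CP2}, who
assumed summability. Azamov, Carey and Sukochev \cite{ACS} needed only a $\tau$-compact
resolvent. Their forms are
\begin{equation}\label{F: local}
  X\mapsto\tau(h(F)X)
\end{equation}
with $h$ compactly supported. They showed that the density $h(F)$ is continuously
differentiable as a map into the ideal $\LL$ of bounded $\tau$-trace class operators.
Wahl \cite{Wa1,Wa2} obtained formulae for more general paths by means of winding numbers.

Affine spaces are contractible, so forms on them do not detect the topology of $\clF$.
Carey, Potapov and Sukochev \cite{CPS} proved that (\ref{F: local}) computes spectral flow
on the open set $\clF_\delta$ of operators with no essential spectrum in $[-\delta,\delta]$,
provided that $h$ has integral one and is supported in that interval. These sets exhaust
$\clF$, but $h$ has to be changed as $\delta\to0$. The abstract and the introduction of
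\cite{CPS} both point out that the method gives no single form on the whole of $\clF$.

In finite dimensions one would patch the local forms with a partition of unity. Here that
would call for a smooth function of $F$ which detects the size of the essential gap. The
gap is only Lipschitz, and $\clN$ has no differentiable bump functions with which to smooth
it. The purpose of this paper is to determine when the global form exists nevertheless.

\subsection*{Summary of results}
Call a continuous map $\rho\colon\clF\to\LL$ a \emph{spectral flow density} if
\[
  \sflow(\{F_r\})=\int_0^1\tau\big(\rho(F_r)\dot F_r\big)\,dr
\]
for every piecewise $C^1$ loop in $\clF$. The same formula then holds for every path, up to
a correction depending only on the endpoints. There are three main results.

\smallskip
\noindent(1) \emph{Let $\clN=\clB(\clH)$, and let $K$ be any positive injective trace class
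operator. Then
\[
  \rho_K(F)=\frac1\pi\,(F+iK)^{-1}K\,(F-iK)^{-1}
\]
is a real analytic spectral flow density} (Theorem \ref{T: type I}). The endpoint
correction is an average of Krein's spectral shift function (Subsection \ref{SS: eta}). Up
to constants, the closed forms $\Tr\big((\rho_K\,dF)^{2j+1}\big)$ on $\clF$ represent the odd
Chern character (Theorem \ref{T: Chern}).

\smallskip
\noindent(2) \emph{Every semifinite von Neumann algebra on a separable Hilbert space has a
spectral flow density} (Theorem \ref{T: continuous}).

\smallskip
\noindent(3) \emph{A properly infinite $(\clN,\tau)$ has a spectral flow density of class
$C^1$ if and only if
\begin{equation}\label{F: discrete}
  \inf\{\tau(p)\colon p\in\clN\text{ is a non-zero projection}\}>0,
\end{equation}
and then it has a real analytic one} (Theorem \ref{T: main}).

\smallskip
The earlier spectral flow formulae hold in the same form in types I and II. The global
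problem separates the two cases. In a $\mathrm{II}_\infty$ factor the densities $h(F)$ are
$C^\infty$ on each $\clF_\delta$, yet no global density is $C^1$. So the regularity in (2)
cannot be raised to $C^1$.

Section \ref{S: prelim} collects the preliminaries and Section \ref{S: global} proves (1)
and (2). Most of the work goes into (3), which occupies Section \ref{S: obstruction}. There
we restrict a hypothetical $C^1$ density to an infinite product of loops and obtain a
function on an open subset of $\ell^\infty$. The central step, Proposition \ref{P: stable},
shows that such a function can be made almost constant, without changing its value
appreciably, by a suitable choice of finitely many coordinates. This lets us construct a
$C^1$ bump function on $\ell^1$, which is known not to exist \cite{Ku,BF}.

Two ideas from the theory of smooth functions on Banach spaces enter the argument. One is
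the method of Leach and Whitfield \cite{LW} of moving in directions almost annihilated by
the derivative. The other is the rigidity of uniformly smooth functions on $c_0$, found by
Wells \cite{We} and H\'ajek \cite{Ha}. We prove the versions that we need.

In (3) differentiability refers to the norm of $\LL$, as it does in \cite{ACS}. We make no
assertion about forms with unbounded densities, or about forms given by non-normal
functionals on $\clN$.

\section{Notation and preliminary results}\label{S: prelim}

\subsection{Notation}
Throughout, $\clN$ is a von Neumann algebra on a separable Hilbert space and $\tau$ is a
faithful normal semifinite trace on $\clN$ with $\tau(1)=\infty$. (If $\tau(1)<\infty$, then
loops have no spectral flow and $\rho=0$ is a density.) The ideal
$\LL=L^1(\clN,\tau)\cap\clN$ carries the norm $\|\cdot\|+\|\cdot\|_1$. The subscript $sa$
denotes self-adjoint parts, and $E^F_\Delta$ is a spectral projection of $F$. Derivatives
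are Fr\'echet derivatives.

For $F\in\clN_{sa}$ put
\[
  \delta_F=\sup\{\delta\ge0\colon\tau(E^F_{(-\delta,\delta)})<\infty\},
  \qquad \clF_\delta=\{F\colon\delta_F>\delta\}.
\]
Then $\clF=\clF_0$ is the set of self-adjoint $\tau$-Fredholm operators in $\clN$. If
$\|F-G\|<\eps$, then the ranges of $E^F_{(-\delta,\delta)}$ and
$1-E^G_{(-\delta-\eps,\delta+\eps)}$ intersect trivially, and so
\begin{equation}\label{F: minmax}
  \tau(E^F_{(-\delta,\delta)})\le\tau(E^G_{(-\delta-\eps,\delta+\eps)}).
\end{equation}
In particular each $\clF_\delta$ is open, and a compact subset of $\clF$ lies in some
$\clF_\delta$ with $\delta>0$. Spectral flow is understood in the sense of \cite{Ph}. It is
additive under concatenation of paths and invariant under homotopies with fixed endpoints.

\begin{defn}\label{D: density}
A spectral flow density is a continuous map $\rho\colon\clF\to\LL_{sa}$ such that the
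integral of the one-form $\alpha_F(X)=\tau(\rho(F)X)$ over every piecewise $C^1$ loop in
$\clF$ equals the spectral flow of that loop.
\end{defn}

By additivity, an equivalent requirement is that there be a function $\gamma$ on $\clF$ with
$\sflow(\{F_r\})=\int\alpha+\gamma(F_1)-\gamma(F_0)$ for all piecewise $C^1$ paths.

\subsection{Functions of $\tau$-Fredholm operators}
Write a function $g\in C_c^\infty(\R)$ as $g(\lambda)=\int e^{is\lambda}\hat g(s)\,ds$. The
double operator integral of its difference quotient is
\[
  T^F_g(X)=\int_\R is\,\hat g(s)\int_0^1e^{isuF}Xe^{is(1-u)F}\,du\,ds .
\]
The next lemma is a variant of results in \cite[Section 1]{ACS} and \cite{CPS}.

\begin{lemma}\label{L: calculus}
(i) The map $F\mapsto g(F)$ from $\clN_{sa}$ to $\clN$ is $C^\infty$, with derivative
$T_g^F$. As an operator on $\LL$, $T^F_g$ is bounded and depends norm continuously on $F$.
If $Y$ commutes with $F$, then $T_g^F(Y)=g'(F)Y$. For $X\in\clN$ and $Y\in\LL$,
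\begin{equation}\label{F: symmetric}
  \tau\big(Y\,T^F_g(X)\big)=\tau\big(X\,T^F_g(Y)\big).
\end{equation}
(ii) If $\supp g\subseteq[-\delta,\delta]$, then $F\mapsto g(F)$ is a $C^\infty$ map from
$\clF_\delta$ to $\LL$, and for $F\in\clF_\delta$ the equality (\ref{F: symmetric}) holds for
all $X,Y\in\clN$.
\end{lemma}

\begin{proof}
Part (i) follows from Duhamel's formula and the trace property.

For (ii), fix $F_0\in\clF_\delta$ and $\delta<\delta'<\delta_{F_0}$. Take
$k\in C_c^\infty(-\delta',\delta')$ equal to $1$ on $[-\delta,\delta]$. By (\ref{F: minmax}),
$g(F)$ and $k(F)$ are bounded in $\LL$ for $F$ near $F_0$. Differentiate the identity
$g(F)=g(F)k(F)^j$ exactly $j$ times. Each resulting term has an undifferentiated factor.
Hence every derivative of $g(F)$ is an $\LL$-valued multilinear map, bounded near $F_0$.
Taylor's formula with integral remainder now gives smoothness in $\LL$.

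Finally, $T^F_g(Y)=T^F_g(Y)k(F)+g(F)T^F_k(Y)$. Together with (i), this shows that the right
side of (\ref{F: symmetric}) is a normal functional of $Y$. So is the left side, and the two
agree on $\LL$.
\end{proof}

\subsection{The local spectral flow formula}
The only integral formula for spectral flow which we assume is the following one.

\begin{prop}\label{P: CPS}
Let $h\in C_c^\infty(\R)$ be real, with $\supp h\subseteq[-\delta,\delta]$ and $\int h=1$. Let
$\{F_r\}_{r\in[0,1]}$ be a piecewise $C^1$ path in $\clF_\delta$. Suppose that the path is
closed, or that its endpoints have no spectrum in $[-\delta,\delta]$. Then
\[
  \sflow(\{F_r\})=\int_0^1\tau\big(h(F_r)\dot F_r\big)\,dr .
\]
\end{prop}

\begin{proof}
For $h\ge0$ this is a special case of \cite[Theorem 3]{CPS}. Two admissible functions $h$
differ by $g'$, with $g$ supported in $[-\delta,\delta]$. By (\ref{F: symmetric}) with $Y=1$,
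the form $\tau(g'(F)X)$ is the differential of $\tau(g(F))$. Its integral along the path is
therefore zero.
\end{proof}

\subsection{Two lemmas on functions of many variables}
This subsection is used only in Section \ref{S: obstruction}. Sequence spaces are real,
$\ell^\infty$ and $\R^k$ carry the supremum norm, $e_n$ are the coordinate vectors, and
products of sequences are taken coordinatewise. A vector is \emph{finite} if it has finite
support. A $C^1$ function $\psi$ on an open subset of $\ell^\infty$ is \emph{normal} if
$d\psi_x(h)=\sum_nh_n\,\partial_n\psi(x)$ for all $x$ and $h$.

The values of a normal function need not be the limits of its values at sharp truncations.
They can, however, be approximated by using a sufficiently gradual truncation. The proof
combines the idea of \cite{LW} with the ordering principle of \cite{BB}.

\begin{lemma}\label{L: truncation}
Let $z,h\in\ell^\infty$, and let $\psi$ be normal on an open set containing $z+mh$ for all
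$m\in[0,1]^\N$. For any $N$ and $\eta>0$ there is a finite $m\in[0,1]^\N$, with $m_n=1$ for
$n\le N$, such that $|\psi(z+mh)-\psi(z+h)|\le\eta$.
\end{lemma}

\begin{proof}
Consider the non-increasing sequences $m\in[0,1]^\N$ with $m_n=1$ for $n\le N$, and write
$m_\infty=\lim m_n$. Put $m'\preceq m$ if
\[
  \|m-m'\|\le m_\infty-m'_\infty
  \quad\text{and}\quad
  |\psi(z+m'h)-\psi(z+mh)|\le\tfrac\eta2(m_\infty-m'_\infty).
\]
This relation is reflexive, transitive and norm closed. Starting from $m^0=1$, choose
$m^k\preceq m^{k-1}$ with $m^k_\infty$ within $1/k$ of the infimum of the possible values.
The sequence $m^k$ converges in norm to some $m\preceq1$, and every $m'\preceq m$ has
$m'_\infty=m_\infty$.

Suppose that $m_\infty>0$. By normality there is $N'\ge N$ with
$|d\psi_{z+mh}(1_{(N',\infty)}h)|<\eta/2$. Then $m-\eps1_{(N',\infty)}\preceq m$ for small
$\eps>0$, a contradiction. Hence $m\in c_0$, and a long enough initial segment of $m$ has
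the required property.
\end{proof}

The second lemma is a quantitative form of the phenomenon studied in \cite{We,Ha}.

\begin{lemma}\label{L: Wells}
For $L,\eta>0$ there is an integer $k$ with the following property. If $f$ is a $C^2$
function on $[0,1]^k$ with $\|df\|\le L$ and $\|d^2f\|\le L$, then
\[
  \Big|\frac1k\sum_{i=1}^kf(e_i)-f(0)\Big|\le\eta .
\]
\end{lemma}

\begin{proof}
Take an integer $J\ge\max(2,4L/\eta)$ and put $k=J^J+1$. After averaging over permutations
we may assume that $f$ is symmetric. Let $\psi(y)=f(y,1)-f(y,0)$ for $y\in[0,1]^{k-1}$. We
have to estimate $\psi(0)$.

Put $A_0=\{1,\dots,J^J\}$ and $y^0=0$. For $i=1,\dots,J$, split $A_{i-1}$ into $J$ parts of
equal size. One of them, say $A_i$, satisfies $|d\psi_{y^{i-1}}(1_{A_i})|\le2L/J$. Put
$y^i=y^{i-1}+J^{-1}1_{A_i}$. Taylor's formula gives $|\psi(y^i)-\psi(y^{i-1})|\le3L/J^2$, and
so $|\psi(y^J)-\psi(0)|\le3L/J$.

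The vector $(y^J,0)$ takes each of the values $0,1/J,\dots,(J-1)/J$. Increase one coordinate
of each of these values by $1/J$. The result is a permutation of $(y^J,1)$. Thus
$|\psi(y^J)|\le L/J$, and $|\psi(0)|\le4L/J\le\eta$.
\end{proof}

\section{Global spectral flow one-forms}\label{S: global}

\subsection{The type I case}\label{SS: type I}
In this subsection and the next we assume (\ref{F: discrete}). Then every non-zero
projection dominates a minimal one. So $\clN$ is a countable direct sum of factors
$\clB(\clH_i)$, and $\tau=\sum c_i\Tr$ with $\inf c_i>0$. On $\bigoplus\clH_i$ the
$\tau$-finite projections have finite rank, the elements of $\LL$ are compact, and the
elements of $\clF$ are Fredholm in the usual sense.

Fix a positive injective $K\in\LL$. For $F\in\clF$ the operators $F\pm iK$ have index zero.
They are injective, since
$\operatorname{Im}\langle(F\pm iK)\zeta,\zeta\rangle=\pm\langle K\zeta,\zeta\rangle$. Hence
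the inverses $R_\pm=(F\pm iK)^{-1}$ exist \emph{for every} $F\in\clF$, and
\begin{equation}\label{F: rho K}
  \rho_K(F)=\frac1{2\pi i}(R_--R_+)=\frac1\pi R_+KR_-
\end{equation}
is a real analytic map from $\clF$ to the positive part of $\LL$.

To identify the periods of this form we express spectral flow as a winding number, as in
\cite{BLP,Wa1}. Let $G^1$ be the group of invertible elements of $1+\LL$. For odd $j$ it
carries the standard closed form $\theta_j=\tau\big((S^{-1}dS)^j\big)$. Fix $\delta>0$ and a
function $0\le\kappa\in C_c^\infty(-\delta,\delta)$ with $\kappa(0)>0$. For $s\in[0,1]$ and
$F\in\clF_\delta$ put
\[
  K_s=sK+(1-s)\kappa(F),\qquad S_s(F)=(F+iK_s)^{-1}(F-iK_s).
\]
The operator $S_1(F)$ is a version of Liv\v sic's characteristic function of $F+iK$,
evaluated at zero.

\begin{lemma}\label{L: homotopy}
The map $S\colon[0,1]\times\clF_\delta\to G^1$ is smooth. We have $S_0(F)=e^{2\pi iH(F)}$,
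where $H$ is smooth, $H=0$ on $(-\infty,-\delta]$ and $H=1$ on $[\delta,\infty)$. Moreover
\[
  S_0^*\theta_1=2\pi i\,\tau(H'(F)\,dF),\qquad
  S_1^*\theta_j=(2\pi i)^j\,\tau\big((\rho_K\,dF)^j\big).
\]
\end{lemma}

\begin{proof}
The operators $F\pm iK_s$ are invertible. For $s>0$ this follows from the argument above,
and for $s=0$ from the functional calculus. Since $S_s=1-2i(F+iK_s)^{-1}K_s$, smoothness
follows from Lemma \ref{L: calculus}.

Take $H(\lambda)=1-\pi^{-1}\arg(\lambda+i\kappa(\lambda))$. The formula for $S_0^*\theta_1$ is
(\ref{F: symmetric}) with $g=e^{2\pi iH}-1$ and $Y=S_0(F)^{-1}$. Next,
$dS_1=R_+\,dF\,(1-S_1)$, so that $S_1^{-1}dS_1=R_-\,dF\,(1-S_1)$. As
$(1-S_1)R_-=R_--R_+=2\pi i\rho_K$, the last formula follows from the trace property.
\end{proof}

\begin{thm}\label{T: type I}
If (\ref{F: discrete}) holds, then $\rho_K$ is a real analytic spectral flow density.
\end{thm}

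\begin{proof}
A given loop lies in some $\clF_\delta$. Since $\theta_1$ is closed, $S_0^*\theta_1$ and
$S_1^*\theta_1$ have the same integral over it. Apply Proposition \ref{P: CPS} with $h=H'$.
\end{proof}

The same density gives the higher Chern classes. Explicit Chern character forms are familiar
on unitary groups and Grassmannians modelled on Schatten ideals \cite{Qu,Sch}. The following
ones are defined on $\clF$ itself, with no summability condition.

\begin{thm}\label{T: Chern}
Let $\clN=\clB(\clH)$ and $\tau=\Tr$. The real analytic forms
\[
  \omega_{2j+1}=\frac{(-2\pi i)^j\,j!}{(2j+1)!}\,\Tr\big((\rho_K(F)\,dF)^{2j+1}\big),
  \qquad j\ge0,
\]
on $\clF$ are closed. If $M$ is a compact manifold and $f\colon M\to\clF$ is smooth, then
$\sum_jf^*\omega_{2j+1}$ represents the Chern character of the index of $f$ in $K^1(M)$.
\end{thm}

\begin{proof}
The odd Chern character is represented on $G^1$ by the forms
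\[
  \frac{(-1)^j\,j!}{(2\pi i)^{j+1}(2j+1)!}\,\theta_{2j+1}
\]
(see \cite{Ge}; this fixes our normalization). The map $S_1$ is defined on all of $\clF$, and
it pulls these forms back to $\omega_{2j+1}$. Choose $\delta>0$ with
$f(M)\subseteq\clF_\delta$. The Atiyah--Singer index \cite{AS} of $f$ is the class of
$e^{2\pi iH(f)}=S_0\circ f$, and this map is homotopic to $S_1\circ f$.
\end{proof}

\subsection{The endpoint term and the spectral shift function}\label{SS: eta}
In \cite{Ge,CP2} the endpoints of a path contribute truncated eta invariants. The
corresponding quantity for $\rho_K$ is, for invertible $F$,
\[
  \eta_K(F)=\frac2\pi\,\tau\big(\arctan(K^{1/2}F^{-1}K^{1/2})\big).
\]

\begin{prop}\label{P: eta}
For every piecewise $C^1$ path in $\clF$ with invertible endpoints,
\[
  \sflow(\{F_r\})=\int_0^1\tau\big(\rho_K(F_r)\dot F_r\big)\,dr
  +\tfrac12\big(\eta_K(F_1)-\eta_K(F_0)\big).
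\]
\end{prop}

\begin{proof}
Take $\delta$ so small that the path lies in $\clF_\delta$ and the endpoints have no spectrum
in $[-\delta,\delta]$. At an endpoint $F$ we have $K_s=sK$. With $B=K^{1/2}F^{-1}K^{1/2}$,
\[
  \tau(S_s^{-1}\partial_sS_s)=-i\,\tau\big(K(F-isK)^{-1}+K(F+isK)^{-1}\big)
  =-2i\,\tau\big(B(1+s^2B^2)^{-1}\big).
\]
The integral of this over $s\in[0,1]$ is $-\pi i\,\eta_K(F)$. Now apply Stokes' theorem to
the map $(s,r)\mapsto S_s(F_r)$, and use Proposition \ref{P: CPS} on the side $s=0$.
\end{proof}

The operator $F+sK$ has a kernel exactly when $-1/s$ is an eigenvalue of $B$, and all these
crossings are upward. For the other values of $s$, the spectral shift function
$\xi_{F+sK,F}(0)$ is the signed count of the crossings between $0$ and $s$. Summing over the
eigenvalues of $B$ gives
\[
  \tfrac12\eta_K(F)=-\int_\R\xi_{F+sK,F}(0)\,\frac{ds}{\pi(1+s^2)} .
\]

\begin{rem}
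Some auxiliary choice such as $K$ is unavoidable: in $\clB(\clH)$ no spectral flow density
satisfies $\rho(uFu^*)=u\rho(F)u^*$ for all unitaries $u$. Indeed, such a $\rho(F)$ would lie
in the von Neumann algebra generated by $F$, and the form would vanish along unitary orbits.
On $\ell^2(\Z)$ let $J$ be multiplication by $\operatorname{sgn}i$, and let $e$ be the
projection onto $\ker J$. For $t>0$, compactness gives $\rho(tJ+\lambda e)=f(\lambda,t)e$ with
$f(\pm t,t)=0$. The form $f\,d\lambda$ is exact on the half-plane $t>0$. So $f$ does not
depend on $t$, and therefore $f=0$. But the path $J+\lambda e$, $|\lambda|\le1$, can be
closed up inside a unitary orbit to a loop of spectral flow one.
\end{rem}

\subsection{The general semifinite case}
Without (\ref{F: discrete}) the operator $F+iK$ need not be invertible. Instead we correct
the local forms by exact ones, in the manner of Mittag-Leffler. This requires extending the
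functions $\tau(g(F))$ beyond their natural domain. Since a cut-off by a bump function is
not available, we stop the summation in the trace at a point which depends on $F$.

\begin{lemma}\label{L: extension}
Let $\delta,m>0$, and let $g\in C_c^\infty(\R)$ be real and supported in $[-\delta,\delta]$.
There are a $C^1$ function $\Psi$ on $\clN_{sa}$ and a continuous map
$\sigma\colon\clN_{sa}\to\LL_{sa}$ such that $d\Psi_F(X)=\tau(\sigma(F)X)$, and
\[
  \sigma(F)=g'(F)\quad\text{whenever}\quad\tau(E^F_{(-3\delta,3\delta)})\le m .
\]
\end{lemma}

\begin{proof}
Choose non-zero $\tau$-finite projections $p_n\uparrow1$, and put $q_n=p_n-p_{n-1}$ with
$p_0=0$. Let
\begin{align*}
  \Lambda_n(\lambda,F)&=\tau\big((\lambda p_n-p_nF^2p_n)_+^2\big)\\
  &=\max\big\{2\tau((\lambda-F^2)y)-\tau(y^2)\colon 0\le y\in p_n\clN p_n\big\}.
\end{align*}
The second expression shows that $\Lambda_n$ increases with $n$. For $f\in C^1(\R)$, the
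function $\tau(f(A))$ on $(p_n\clN p_n)_{sa}$ is $C^1$ with gradient $f'(A)$, as one sees by
polynomial approximation. So $\Lambda_n$ is $C^1$, and $\partial_\lambda\Lambda_n>0$ wherever
$\Lambda_n>0$. The equation
\[
  \Lambda_n(\lambda_n(F),F)=M,\qquad M=81\delta^4m,
\]
therefore defines $C^1$ functions $\lambda_1\ge\lambda_2\ge\dots>0$ on $\clN_{sa}$. Put
$z_n=(\lambda_np_n-p_nF^2p_n)_+$ and $y_n=z_n/\tau(z_n)$. Then
\[
  d\lambda_n(X)=\tau\big((Fy_n+y_nF)X\big).
\]
From $M=\tau(z_n^2)\le\lambda_n\tau(z_n)$ we get $\|y_n\|\le\lambda_1^2/M$, and clearly
$\|y_n\|_1=1$. Thus the continuous maps $y_n\colon\clN_{sa}\to\LL$ are locally bounded, and
the functions $\lambda_n$ are locally Lipschitz, uniformly in $n$.

We need two more properties of $\lambda_n$.

(a) If $E=E^F_{(-3\delta,3\delta)}$ has trace at most $m$, then $\lambda_n(F)\ge9\delta^2$ for
all $n$. Indeed $9\delta^2-F^2\le9\delta^2E$, so that
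$\Lambda_n(9\delta^2,F)\le81\delta^4\tau(E)\le M$.

(b) If $F\notin\clF_\delta$, then $\lambda_n(F)<4\delta^2$ for some $n$. Indeed
$E^F_{(-\sqrt2\delta,\sqrt2\delta)}$ has subprojections $p$ of arbitrarily large finite trace.
Testing with $y=2\delta^2p_npp_n$ gives $\lim_n\Lambda_n(4\delta^2,F)\ge4\delta^4\tau(p)$.

Take a smooth function $\chi$ which is $0$ on $(-\infty,4\delta^2]$ and $1$ on
$[9\delta^2,\infty)$. Put $a_n(F)=\tau(q_ng(F))$ and $W(F)=\sum_n\chi(\lambda_n)q_n$, and define
\[
  \Psi=\sum_n\chi(\lambda_n)\,a_n,\qquad
  \sigma(F)=T^F_g(W(F))+\sum_na_n\,\chi'(\lambda_n)\,(Fy_n+y_nF).
\]
By (b), only finitely many terms are present near a point outside $\clF_\delta$. There the
continuity of $\sigma$ and the formula for $d\Psi$ follow from Lemma \ref{L: calculus}(i).

On $\clF_\delta$ the map $F\mapsto(a_n(F))_n\in\ell^1$ is $C^1$, by Lemma \ref{L: calculus}(ii).
Hence the series in $\sigma$ converges in $\LL$ uniformly on compact sets, and the series for
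$\Psi$ may be differentiated term by term along segments. By (\ref{F: symmetric}), the
derivative in the direction $X$ is $\tau(\sigma(F)X)$. The map $W$ is locally Lipschitz in
norm, and $T^F_g\colon\clN\to\LL$ depends continuously on $F$. So $\sigma$ is continuous, and
$\Psi$ is $C^1$.

Finally, in case (a) we have $W=1$ and $\chi'(\lambda_n)=0$, so that
$\sigma(F)=T_g^F(1)=g'(F)$.
\end{proof}

\begin{thm}\label{T: continuous}
Every $(\clN,\tau)$ has a spectral flow density.
\end{thm}

\begin{proof}
Let $\delta_k=2^{-k}$, and let $h_k$ be a real smooth function of integral one supported in
$[-\delta_k,\delta_k]$. Write $h_{k+1}-h_k=g_k'$ with $g_k$ supported in
$[-\delta_k,\delta_k]$. Let $\sigma_k$ be given by Lemma \ref{L: extension} for $g_k$,
$\delta_k$ and $m=k$. The map
\[
  \rho_k(F)=h_k(F)-\sum_{i<k}\sigma_i(F)
\]
from $\clF_{\delta_k}$ to $\LL$ is continuous. Since the $\sigma_i$ define exact forms,
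Proposition \ref{P: CPS} shows that $\rho_k$ computes the spectral flow of loops in
$\clF_{\delta_k}$.

By (\ref{F: minmax}), each point of $\clF$ has a neighbourhood on which
$\tau(E^F_{(-3\delta_k,3\delta_k)})\le k$ for all large $k$. On that neighbourhood
$\rho_{k+1}=\rho_k$ for all large $k$. Hence $\rho=\lim\rho_k$ exists and is continuous on
$\clF$, and along any given loop it coincides with $\rho_k$ for large $k$.
\end{proof}

\section{The obstruction to differentiability}\label{S: obstruction}

The aim of this section is the following theorem.

\begin{thm}\label{T: main}
For properly infinite $\clN$ the following are equivalent:
\\ (i) there is a spectral flow density $\rho\colon\clF\to\LL$ of class $C^1$;
\\ (ii) there is a real analytic spectral flow density;
\\ (iii) the traces of the non-zero projections of $\clN$ are bounded away from zero.
\\ In particular, no algebra of type $\mathrm{II}_\infty$ has a $C^1$ spectral flow density.
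\end{thm}

Theorem \ref{T: type I} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial. From
now on we suppose that $\rho$ is a $C^1$ spectral flow density and that (iii) fails. We shall
reach a contradiction in Subsection \ref{SS: bump}.

\subsection{Reduction to a function on $\ell^\infty$}
Choose non-zero $\tau$-finite projections $q_n$, $n\ge1$, whose traces $w_n=\tau(q_n)$ satisfy
\begin{equation}\label{F: weights}
  \text{there are arbitrarily small $w>0$ with $w_n=w$ for infinitely many $n$.}
\end{equation}
As $\clN$ is properly infinite, it contains isometries $v_{n,i}$ ($n\ge1$, $i\in\Z$) with
mutually orthogonal ranges. The formula $\pi_n(A)=\sum_{i,j}A_{ij}v_{n,i}q_nv_{n,j}^*$ defines
mutually orthogonal normal $*$-homomorphisms $\pi_n\colon\clB(\ell^2(\Z))\to\clN$, with
$\tau\circ\pi_n=w_n\Tr$.

On $\ell^2(\Z)$ let $J$ be multiplication by $\operatorname{sgn}i$, and let $e$ be the rank one
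projection onto $\ker J$. The operators $J\pm\frac34e$ lie in the same component of the
invertible self-adjoint operators. So there is a smooth $2$-periodic self-adjoint function
$A(u)$ such that
\[
  A(u)=J+(u-1)e\ \text{ for }\tfrac14\le u\le\tfrac74,
  \qquad A(u)\text{ is invertible for }|u|\le\tfrac14 .
\]
This loop has spectral flow one, and $A(u)$ is invertible unless $u$ is an odd integer. Also
$A'(u)=e$ on the open set $I=\{u\colon\frac14<|u|<\frac74\}$. Put
\[
  \Omega=\Big\{x\in\ell^\infty\colon\sum_{n\colon|x_n|>b}w_n<\infty\ \text{ for some }b<1\Big\}.
\]
This set is open and is invariant under translation by finite vectors. If $z$ and $z+h$
belong to $\Omega$, then so does $z+mh$ for every $m\in[0,1]^\N$. In particular $\Omega$ is
convex.

\begin{lemma}\label{L: reduction}
There are a normal $C^2$ function $\phi$ on $\Omega$ and a $C^1$ map
$\beta\colon\Omega\to\ell^\infty$ such that, for all $x$ and $n$,
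\begin{gather}
  \phi(x+2e_n)=\phi(x)+w_n,\label{F: period}\\
  \partial_n\phi(x)=w_n\beta_n(x)\quad\text{if }x_n\in I.\label{F: beta}
\end{gather}
\end{lemma}

\begin{proof}
Define a smooth map from $\ell^\infty$ to $\clN_{sa}$ by
\[
  F(x)=\sum_n\pi_n(A(x_n))+\Big(1-\sum_n\pi_n(1)\Big).
\]
Given $b<1$, there is $\delta>0$ such that $E^{A(u)}_{(-\delta,\delta)}$ vanishes for
$|u|\le b$ and has rank at most one for all $u$. Hence $F(\Omega)\subseteq\clF$.

Loops in $\Omega$ are contractible, so their images have no spectral flow. The pull-back of
the $C^1$ form $\tau(\rho\,dF)$ is therefore the differential of a $C^2$ function $\phi$.
Since $\tau(\rho(F(x))\,\cdot\,)$ is a normal functional,
\[
  d\phi_x(h)=\sum_nh_n\,\tau\big(\rho(F(x))\,\pi_n(A'(x_n))\big),
\]
and so $\phi$ is normal. The loop $F(x+ue_n)$, $0\le u\le2$, has spectral flow $w_n$. This
gives (\ref{F: period}).

Finally, $Y\mapsto\big(w_n^{-1}\tau(Y\pi_n(e))\big)_n$ is a linear contraction from $\clN_{sa}$
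to $\ell^\infty$. Let $\beta(x)$ be the image of $\rho(F(x))$ under it. Then $\beta$ is $C^1$
and (\ref{F: beta}) holds.
\end{proof}

The operators play no further role. We show that no such pair $(\phi,\beta)$ exists.

\subsection{Cells}
For $x\in\Omega$ let $\Gamma(x)$ be the supremum of the numbers
\begin{equation}\label{F: Gamma}
  |\partial_h\phi(x)|,\qquad|\partial_h\partial_{h'}\phi(x)|,\qquad w_n^{-1}|\partial_n\phi(x)|,
\end{equation}
where $h,h'$ run over the finite vectors of norm at most one and $n$ runs over the indices
with $x_n\in I$. By Lemma \ref{L: reduction}, $\Gamma$ is locally bounded in the norm
topology. Our task is to find sets on which $\Gamma$ is bounded and in which all but finitely
many coordinates can vary by a prescribed amount.

Fix $b\in(0,1]$. The letter $t$ will denote numbers in $[0,1]$ with $tb<1$. For an integer
$N\ge0$ and $a>0$ let
\[
  Q(N,a)=\Big\{y\in[-1,1]^\N\colon y_n=0\text{ for }n\le N,\ \sum_{n\colon|y_n|>b}w_n\le a\Big\}.
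\]
For $b=1$ this is the set $\Ball_N$ of vectors of norm at most one which vanish on $[1,N]$.
The following properties will be used freely. The set $Q(N,a)$ is compact in the product
topology and is invariant under multiplication by $[0,1]^\N$. If $y\in Q(N,a)$ and
$y'\in Q(N,a')$ have disjoint supports, then $y+y'\in Q(N,a+a')$.

A \emph{cell} is a set $P=v+Q(N,a)$, where $v$ is supported in $[1,N]$. We call $v$ the
\emph{head} of $P$. For finite $s$ we have $s+tP\subseteq\Omega$.

\begin{lemma}\label{L: flat}
Let $s$ be finite, and suppose that $\Gamma$ is bounded on $s+tQ(N,a)$. For every $\eta>0$ we
have $|\phi-\phi(s)|\le\eta$ on $s+tQ(N',a')$, provided that $N'$ is large and $a'$ is small.
\end{lemma}

\begin{proof}
Let $L$ be a bound for $\Gamma$, and take $k$ from Lemma \ref{L: Wells}. Suppose that the
assertion fails. Using Lemma \ref{L: truncation}, we find successively $2k$ finite vectors
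$y^i\in Q(N,a/k)$, with disjoint supports, such that $|\phi(s+ty^i)-\phi(s)|>\eta$. For $k$
of them, say $y^1,\dots,y^k$, these differences have the same sign. The function
$f(u)=\phi(s+t\sum_{i\le k}u_iy^i)$ then contradicts Lemma \ref{L: Wells}.
\end{proof}

\begin{lemma}\label{L: box}
Let $0<t<1$, let $s$ be supported in $[1,N]$, and suppose that $\Gamma$ is bounded on
$C=s+t\Ball_N$. Then $\sup_C|\partial_n\phi|\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\Gamma\le L$ on $C$. We claim that $\phi|_C$ is continuous in the product topology.
Suppose that it is discontinuous at $z$. As $\phi$ is Lipschitz on $C$, there is $\eta>0$ such
that for every $N'$ some $z'\in C$ agrees with $z$ on $[1,N']$ and has
$|\phi(z')-\phi(z)|>\eta$. By Lemma \ref{L: truncation} we may take $z'-z$ finite. This yields
infinitely many disjointly supported finite vectors $h^i$ with $z+h^i\in C$ and
$|\phi(z+h^i)-\phi(z)|>\eta$. As in the preceding proof, this contradicts Lemma
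\ref{L: Wells}.

Thus $\phi$ is uniformly continuous on the compact set $C$. Let $\eps_n$ be the largest
change in $\phi$ between two points of $C$ which differ only in the $n$-th coordinate. Then
$\eps_n\to0$. For $n>N$ and $0<\theta\le t$, Taylor's formula gives
$|\partial_n\phi|\le\eps_n/\theta+L\theta$ on $C$. Let $n\to\infty$ and then $\theta\to0$.
\end{proof}

The next lemma says that a large value of $\Gamma$ is witnessed by finitely many values of
$\phi$ at finite vectors.

\begin{lemma}\label{L: witness}
Let $s$ be finite and $\eps>0$. Suppose that $\Gamma>k$ at some point of $s+tQ(N,a)$. Then
there are a finite $y\in Q(N,a)$, a finite set $Y$ of finite vectors within $\eps$ of
$p=s+ty$, an integer $N_1$ and $\eta_1>0$ with the following property. If $x\in\Omega$
vanishes on $[1,N_1]$ and
\[
  |\phi(z+x)-\phi(z)|\le\eta_1\quad\text{for all }z\in Y,
\]
then $p+x$ is within $\eps$ of the set $\{\Gamma>k\}$.
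\end{lemma}

\begin{proof}
Let $x^0=s+ty^0$ be such a point. Then $|D\phi(x^0)|>k$, where $D$ is one of the differential
operators in (\ref{F: Gamma}). Replace each derivative in $D$ by a forward difference quotient
with step $\theta<\eps/2$. This gives a normal function
\[
  \psi(x)=\sum_ic_i\,\phi(x+d_i),
\]
where the sum is finite and the $d_i$ are finite vectors of norm less than $\eps$. The value
$\psi(x)$ is an average of $D\phi$ over points within $\eps$ of $x$.

For small $\theta$ we have $|\psi(x^0)|>k$. In the case $D=w_n^{-1}\partial_n$ we also arrange
that $[x^0_n,x^0_n+\theta]\subseteq I$, and we put $N_1=n$. In the other cases put $N_1=0$.
Lemma \ref{L: truncation} gives a finite $y=my^0$ such that $p=s+ty$ agrees with $x^0$ on
$[1,N_1]$ and $|\psi(p)|>k$. Let $Y=\{p+d_i\}$. For small enough $\eta_1$, the hypothesis on
$x$ implies $|\psi(p+x)|>k$, and the conclusion follows.
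\end{proof}

\subsection{Stability}
A function such as $\phi$ need not be continuous in the product topology, so a change of
remote coordinates can destroy any inequality already established. The following property
allows us to protect finitely many inequalities against all later changes.

\begin{defn}
Let $Z$ be a finite set of finite vectors. The pair $(Z,t)$ is stable if, for all $N$, $a>0$
and $\eta>0$, there is a cell $P\subseteq Q(N,a)$ such that
\[
  |\phi(s+ty)-\phi(s)|\le\eta\qquad\text{for all }s\in Z,\ y\in P .
\]
\end{defn}

\begin{prop}\label{P: stable}
Every pair $(Z,t)$ is stable.
\end{prop}

\begin{proof}
Pairs with $t=0$ or $Z=\varnothing$ are stable. By a \emph{bad set of size $t$} we mean a set
$B=Z+tQ(N,a)$, where $(Z,t)$ is not stable and the elements of $Z$ are supported in $[1,N]$.
Bad sets are non-empty, have positive size and are compact in the product topology. For bad
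sets $B',B$ of sizes $t',t$ write
\[
  B'\prec B\quad\text{if}\quad t'\le t\ \text{ and }\ B'\subseteq B+(t-t')\Ball_0 .
\]
This relation is reflexive and transitive.

\smallskip
\noindent\emph{Claim. Let $B$ be a bad set of size $t$, let $0<\eps\le t$ and let $k>0$.
Suppose that there is no bad set $B'\prec B$ of size $t-\eps$. Then $B$ contains a bad set of
size $t$, all of whose points are within $3\eps$ of $\{\Gamma>k\}$.}
\smallskip

Write $t'=t-\eps$ and $B=Z+tQ(N,a)$. After increasing $N$ and decreasing $a$, we may assume
that there is $\eta>0$ for which
\begin{equation}\label{F: unstable}
  \max_{s\in Z}\,\sup_{y\in P}|\phi(s+ty)-\phi(s)|>2\eta
  \quad\text{for every cell }P\subseteq Q(N,a).
\end{equation}
The hypothesis of the Claim has the following consequence.
\begin{itemize}
\item[$(*)$] The pair $(Y,t')$ is stable whenever each element of $Y$ is within $\eps$ of a
finite vector in $Z+tQ(N,a/2)$.
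\end{itemize}
Indeed, otherwise $Y+t'Q(N',a/2)$, with $N'$ large, would be a bad set $B'\prec B$ of size
$t'$.

For a cell $P=v+Q(N',a')$ put $\widehat P=t'v+tQ(N',a')$. Every point of $\widehat P$ is within
$\eps$ of $t'P$. Invariance under multiplication by $[0,1]^\N$ shows that $P'\subseteq P$
implies $\widehat{P'}\subseteq\widehat P$. In particular $\widehat P\subseteq tQ(N,a/2)$ if
$P\subseteq Q(N,a/2)$.

By $(*)$ the pair $(Z,t')$ is stable. So there is a cell $P_0\subseteq Q(N,a/2)$ with
\begin{equation}\label{F: P0}
  |\phi(s+t'y)-\phi(s)|\le\eta\qquad(s\in Z,\ y\in P_0).
\end{equation}
Let $Z=\{s_1,\dots,s_q\}$. We construct cells $P_0\supseteq P_1\supseteq\dots\supseteq P_q$
such that for each $i$ one of the following holds:
\begin{itemize}
\item[(A)] $\Gamma\le k$ on $s_i+\widehat P_i$;
\item[(B)] every point of $s_i+\widehat P_i$ is within $3\eps$ of $\{\Gamma>k\}$.
\end{itemize}
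Let $P_{i-1}=v+Q(N',a')$. If $\Gamma\le k$ on $s_i+t'v+tQ(N',a'/2)$, take $P_i=v+Q(N',a'/2)$.
Then (A) holds.

Otherwise Lemma \ref{L: witness} provides a finite $y\in Q(N',a'/2)$, the point
$p=s_i+t'v+ty$ and a set $Y$. Since $p\in s_i+\widehat P_{i-1}$, the pair $(Y,t')$ is stable by
$(*)$. Take $N''\ge\max(N',N_1)$ beyond the support of $y$. By stability and Lemma
\ref{L: witness}, there is a cell $P'\subseteq Q(N'',a'/2)$ such that every point of $p+t'P'$
is within $\eps$ of $\{\Gamma>k\}$. Put $P_i=v+y+P'\subseteq P_{i-1}$. The set $s_i+t'P_i$ is
the translate of $p+t'P'$ by $-\eps y$. Hence (B) holds.

Now write $P_q=v+Q(N',a')$. The pair $(Z+t'v,t)$ is not stable. For otherwise some cell
$P'\subseteq Q(N',a')$ would satisfy $|\phi(s+t'v+ty)-\phi(s+t'v)|\le\eta$ for $s\in Z$ and
$y\in P'$. Since $v\in P_0$, it would follow from (\ref{F: P0}) that the cell
$(t'/t)v+P'\subseteq Q(N,a)$ violates (\ref{F: unstable}).

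Let $Z'$ be the set of those $s_i$ for which (A) fails. If $s_i$ satisfies (A), then $\Gamma$
is bounded on $s_i+t'v+tQ(N',a')$. By Lemma \ref{L: flat}, the inequality in the definition
of stability then holds automatically at $s_i+t'v$, once $N$ is large and $a$ is small. Hence
$(Z'+t'v,t)$ is not stable either. The bad set $Z'+\widehat P_q\subseteq B$ proves the Claim.

\smallskip
Suppose now that there is a bad set $B_0$, of size $t_0$. Given $B_{k-1}$, choose a bad set
$B\prec B_{k-1}$ whose size $t_k$ exceeds the infimum of the possible sizes by less than
$1/k$. The Claim applies to $B$ with $\eps=\min(1/k,t_k)$. It gives a bad set
$B_k\prec B_{k-1}$ of size $t_k$, all of whose points are within $3/k$ of $\{\Gamma>k\}$.

Let $t_\infty=\lim t_k$. The sets $B_k+(t_k-t_\infty)\Ball_0$ decrease and are compact in the
product topology, so they have a common point $x$. The norm distance from $x$ to $B_k$ tends
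to zero. Each $x'\in B_k$ satisfies $\sum_{|x'_n|>t_0b}w_n<\infty$, and $t_0b<1$. Hence
$x\in\Omega$. But $\Gamma$ is unbounded in every neighbourhood of $x$, which is impossible.
\end{proof}

\begin{cor}\label{C: tame}
For every finite $s$ and all $t,N,a$ there is a cell $P\subseteq Q(N,a)$ such that $\Gamma$ is
bounded on $s+tP$.
\end{cor}

\begin{proof}
Suppose not, and put $P_0=Q(N,a)$. Given $P_{k-1}=v+Q(N',a')$, apply Lemma \ref{L: witness} to
$s+tv+tQ(N',a'/2)$ with $\eps=1/k$. Then apply Proposition \ref{P: stable} to the resulting
pair $(Y,t)$. As in case (B) above, we obtain a cell $P_k=v+y+P'\subseteq P_{k-1}$ such that
every point of $s+tP_k$ is within $1/k$ of $\{\Gamma>k\}$. A common point of the compact sets
$s+tP_k$ contradicts the local boundedness of $\Gamma$.
\end{proof}

\subsection{A bump function on $\ell^1$}\label{SS: bump}
In this subsection $Q(N,a)$ and the word `cell' refer to $b=\frac12$. For $b=1$ we use the
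notation $\Ball_N$. By Corollary \ref{C: tame} with $t=1$, there are a cell
$P_0=x^0+Q(n_0,a_0)$ and $M\ge1$ such that $\Gamma\le M$ on $P_0$. Put
\[
  c=1-\frac1{4M}.
\]
On $P_0$ the period (\ref{F: period}) cannot be concentrated near the crossing points
$x_n=\pm1$. So a definite part of it is picked up in the region $|x_n|\le c$.

\begin{lemma}\label{L: probe}
Let $P=v+Q(N,a)\subseteq P_0$ be a cell, and let $0<w<a$. For every sufficiently large $n$ with
$w_n=w$, there are a number $u$ with $\frac12\le|u|\le c$ and a cell $P'\subseteq P$ with head
$v+ue_n$, such that $\beta_n\ge\frac18$ on $P'$.
\end{lemma}

\begin{proof}
The vectors $\pm\frac12e_n$ belong to $Q(n-1,a')$ for every $a'>0$. So Lemma \ref{L: flat} gives
$|\phi(v+\frac12e_n)-\phi(v-\frac12e_n)|\le w/4$ for large $n>N$. If also $w_n=w$, then
(\ref{F: period}) and (\ref{F: beta}) give
\[
  \int_{\frac12\le|u|\le1}\beta_n(v+ue_n)\,du\ge\frac34 .
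\]
The points $v+ue_n$ lie in $P$, so the integrand is at most $M$. The region $c\le|u|\le1$ thus
contributes at most $\frac12$. Hence $\beta_n(v+ue_n)\ge\frac14$ for some $u$ with
$\frac12\le|u|\le c$.

Let $\theta=\min(1-c,w/(16M))$. For $x\in v+ue_n+Q(n,a-w)$, the segment from $x$ to
$x+\theta e_n$ lies in $P$. Therefore
\[
  \big|\partial_n\phi(x)-\theta^{-1}(\phi(x+\theta e_n)-\phi(x))\big|\le M\theta/2\le w/32 .
\]
Apply Lemma \ref{L: flat} at the two points $v+ue_n$ and $v+(u+\theta)e_n$, with
$\eta=\theta w/32$. We get a cell $P'=v+ue_n+Q(N',a')\subseteq P$ on which $\partial_n\phi$
differs from its value at the head by at most $w/8$. Now use (\ref{F: beta}).
\end{proof}

Lemma \ref{L: box} points the other way. On a set $s+c\Ball_N$ where $\Gamma$ is bounded, the
remote coordinates of a given weight pick up almost none of their period. We now place sets
of this second kind along the unit sphere of $\ell^1$, and a point supplied by Lemma
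\ref{L: probe} at its centre.

\begin{proof}[Proof of Theorem \ref{T: main}]
Let $\zeta_1,\zeta_2,\dots$ be dense in the unit sphere of $\ell^1$. Choose functionals
$\zeta_j^*$ of norm one with $\zeta_j^*(\zeta_j)=1$. We construct indices $n_0<n_1<\dots$, cells
$P_0\supseteq P_1\supseteq\dots$ with heads
\[
  x^j=x^0+\sum_{i=1}^ju_ie_{n_i},\qquad\tfrac12\le|u_i|\le c,
\]
and functionals $f_n$ on $\ell^1$ of norm at most $c$. Put $f_n=0$ for $n\le n_0$.

Suppose that $n_{j-1}$, $P_{j-1}$ and the $f_n$ with $n\le n_{j-1}$ have been chosen. Let
\[
  z^j=x^{j-1}+\sum_{n\le n_{j-1}}f_n(\zeta_j)\,e_n .
\]
Apply Corollary \ref{C: tame} with $b=1$ and $t=c$. It gives $N_j\ge n_{j-1}$ and a vector $v^j$
of norm at most one, supported in $(n_{j-1},N_j]$, such that $\Gamma$ is bounded on
\[
  C_j=z^j+cv^j+c\Ball_{N_j}.
\]
Choose a weight $w$ as in (\ref{F: weights}), small enough for Lemma \ref{L: probe} to apply to
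$P_{j-1}$. Then choose $n_j>N_j$ with $w_{n_j}=w$, so large that the conclusion of Lemma
\ref{L: probe} holds and
\begin{equation}\label{F: small}
  \sup_{C_i}|\partial_{n_j}\phi|\le w_{n_j}/j\qquad(i=1,\dots,j).
\end{equation}
The latter is possible by Lemma \ref{L: box}. Lemma \ref{L: probe} supplies $u_j$ and
$P_j\subseteq P_{j-1}$ with
\begin{equation}\label{F: large}
  \beta_{n_j}\ge\tfrac18\quad\text{on }P_j .
\end{equation}
Finally put $f_n=c\,v^j_n\,\zeta_j^*$ for $n_{j-1}<n\le n_j$. Note that $f_{n_j}=0$. This
completes the induction.

Let $x$ be the coordinatewise limit of the $x^j$. It lies in every $P_j$. Define a linear map
$T\colon\ell^1\to\ell^\infty$ by $T\zeta=(f_n(\zeta))_n$. The vectors $x$ and $T\zeta$ have
disjoint supports. So the coordinates of $x+T\zeta$ beyond $n_0$ are bounded by
$c\max(1,\|\zeta\|)$, and $x+T\zeta\in\Omega$ for $\|\zeta\|<1/c$. By construction $x+T\zeta_i$
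agrees with $z^i+cv^i$ on $[1,N_i]$. Hence
\begin{equation}\label{F: in box}
  x+T\zeta_i\in C_i\qquad(i\ge1).
\end{equation}

Fix a free ultrafilter $\mathcal U$ on $\N$, and define
\[
  \Theta(\zeta)=\lim_{j\to\mathcal U}\beta_{n_j}(x+T\zeta),\qquad\|\zeta\|<1/c .
\]
This is the composition of a continuous affine map, the $C^1$ map $\beta$ and a bounded linear
functional. So $\Theta$ is $C^1$. By (\ref{F: large}), $\Theta(0)\ge\frac18$.

The $n_j$-th coordinate of $x+T\zeta$ is $u_j\in I$. So (\ref{F: beta}), (\ref{F: small}) and
(\ref{F: in box}) give $|\beta_{n_j}(x+T\zeta_i)|\le1/j$ for $j\ge i$. Thus $\Theta(\zeta_i)=0$
for all $i$, and $\Theta$ vanishes on the unit sphere.

Consider the function which equals $\Theta^2$ on the unit ball and is zero outside it. Since
$\Theta^2$ and its derivative vanish on the sphere, this is a non-zero $C^1$ function on
$\ell^1$ with bounded support. No such function exists \cite{Ku,BF}: a separable Banach space
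which carries one has a separable dual (see \cite{LW} or \cite[Chapter II]{DGZ}). This
contradiction proves that (i) implies (iii).
\end{proof}

\begin{rem}
The algebra of $L^2$-index theory on a Galois covering with countable group $G$ is the tensor
product of the group von Neumann algebra of $G$ with $\clB(\clH)$. For infinite $G$ the group
unitaries tend weakly to zero, so this algebra has no minimal projections. By Theorem
\ref{T: main}, it has a $C^1$ spectral flow density exactly when $G$ is finite. By Theorem
\ref{T: continuous}, it always has a continuous one.
\end{rem}

\end{document}
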